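\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Growth law of momentum broadening in unstable quark-gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weakly coupled quark-gluon plasma with an anisotropic momentum distribution is unstable, and the growing fields broaden the momentum of a high energy parton. We solve the linearized initial value problem for this broadening, keeping all modes and all initial terms. For every unstable parity symmetric distribution of finite anisotropy, and for every direction of the parton, the broadening grows at exactly twice the rate of the fastest mode. For the extremely oblate plasma we obtain the late-time parameter $\hat q$ in closed form, with an error bound. At mid-rapidity $\hat q\simeq \frac{5}{66\pi^{3/2}}\,g^2C_R\,d\,(mt)^{-3/2}e^{mt}$, where $m$ is the Debye mass parameter and $d$ is the charge-weighted particle density. The formula contains no cutoff. The broadening is concentrated in a rapidity window of width $(mt)^{-1/2}$, and at mid-rapidity it is $2mt$ times larger along the beam than across it. An earlier numerical study found about half of the correct exponent in oblate plasma and no growth in prolate plasma. We show that a term omitted there is of leading order and is the only seed of the fastest modes.
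\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The suppression of jets in heavy ion collisions at RHIC and the LHC is attributed to the interaction of energetic partons with quark-gluon plasma (QGP), see the review \cite{Qin}. The radiative energy loss of such a parton is controlled by $\hat q$, the mean squared transverse momentum that it acquires per unit time \cite{BDMPS}. Before the plasma equilibrates, its momentum distribution is anisotropic, and at weak coupling it is then unstable \cite{ALM,review}. The parton therefore starts its flight in exponentially growing fields.

Stationary calculations of $\hat q$ in anisotropic plasma \cite{Rom,BMT} do not describe this growth. It is seen in the simulations of Ref.~\cite{Dumitru}, where the broadening is larger along the beam than across it. Majumder, M\"uller and Mr\'owczy\'nski \cite{MMM} formulated the initial value problem. For the longitudinal modes of a two-stream plasma they expressed $\hat q$ as an integral of $e^{2\gamma_k t}$ over wave vectors, $\gamma_k$ being the growth rate. Hauksson, Jeon and Gale derived the growing field correlator at weak anisotropy \cite{HJG1}, and computed the collision kernel with the unstable poles subtracted \cite{HJG2}. Recent work in kinetic theory removes the instabilities by using isotropic screening \cite{Bog,Alt,BHL}.

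The closest work to ours is that of Carrington, Mr\'owczy\'nski and Schenke \cite{CMS}. They evaluated $\hat q(t)$ numerically for the extremely oblate plasma, keeping the poles of the propagator and, in most of their results, only one of its two branches. Their answer depends on two regulators. A fit gave the exponent $0.44\,m$, although twice the largest growth rate was $0.94\,m$, and they attributed the difference to cancellations. In extremely prolate plasma they saw no growth. It has thus remained open at what rate $\hat q$ grows, and whether the growing part has a value independent of the regulators.

In this paper we answer both questions within the linearized theory used in Ref.~\cite{CMS}. We show that cancellations cannot lower the exponent, whatever the shape of a parity symmetric distribution of finite anisotropy. For the extremely oblate plasma we derive the exponent, the power of time, the numerical coefficient and the angular dependence of both transverse components of $\hat q$. The two results are Eqs.~(\ref{result1}) and (\ref{result2}). We work with an electromagnetic plasma and pass to QGP in Sec.~\ref{sec-qgp}.

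We use natural units. The letters $C$ and $c$ denote positive constants which may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formulation of the problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A test particle of charge $e$ moves along $\vec r=\vec u t$, with $\vec u^2=1$. We collect the fields in a six-component vector $\Phi=(\vec E,\vec B)$. The transverse force on a unit charge with unit velocity $\vec v$ is
\be
L_v\Phi\equiv T_v(\vec E+\vec v\times\vec B)\,,\qquad T_v^{ij}\equiv\delta^{ij}-v^iv^j .
\ee
The test particle acquires the transverse momentum $\Delta\vec p=e\int_0^t dt'\,L_u\Phi(t',\vec ut')$. As in Ref.~\cite{CMS}, the field generated by the test particle itself is left out. For a unit vector $\vec e_i\perp\vec u$ we define
\be
\hat q_i(t)=\frac{d}{dt}\big\langle(\vec e_i\cdot\Delta\vec p)^2\big\rangle .
\ee
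The parameter $\hat q=d\langle p_T^2\rangle/dt$ is the sum over two orthogonal directions.

The plasma is homogeneous and neutral on average. It consists of massless particles with charges $q_a$ and distributions $n_a(\vec p)=n_a(-\vec p)$. Its two scales are
\be
\label{scales}
m^2=2\sum_a q_a^2\int\frac{d^3p}{(2\pi)^3}\frac{n_a(\vec p)}{p}\,,\qquad
d=\sum_a q_a^2\int\frac{d^3p}{(2\pi)^3}\,n_a(\vec p)\,.
\ee
The second is called $d_{\rm scale}$ in Ref.~\cite{CMS}. The two integrands define normalized averages over the velocity $\vec p/p$, which we denote by $\langle\cdots\rangle_\mu$ and $\langle\cdots\rangle_\nu$, respectively. In intermediate steps we set $m^2=2$.

The initial state is that of Refs.~\cite{Mro,CMS}. At $t=0$ the particles are uncorrelated, and each carries the field of a freely moving charge. For a unit charge with velocity $\vec v$ the Fourier transform of this field is $\Phi_0\,e^{-i\vec k\cdot\vec vt}$, where
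\be
\label{Phi0}
\Phi_0=\frac{-i}{k^2-(\vec k\cdot\vec v)^2}\Big(\vec k-(\vec k\cdot\vec v)\,\vec v\,,\ \vec v\times\vec k\Big)\,,\qquad
|\Phi_0|^2=\frac{2}{|\vec k\times\vec v|^2}\,.
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fields in the plasma}
\label{sec-fields}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The linearized Vlasov and Maxwell equations can be solved separately for the fluctuation due to each particle. We use a Laplace transform in time, with variable $s=-i\omega$ and $\re s>0$, and write
\be
\Omega_v\equiv s+i\vec k\cdot\vec v\,,\qquad K^2\equiv s^2+k^2 .
\ee
The Vlasov equation for particles of velocity $\vec v\,'$ is
$\Omega_{v'}\delta n_a=\delta n_{a0}-q_a(\vec E+\vec v\,'\times\vec B)\cdot\nabla_pn_a$.
The first term on the right, together with the initial field, gives the free field $\Phi_0/\Omega_v$. The second gives the induced charge and current. After an integration by parts these are
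\be
\label{current}
\rho=-i\langle\vec k\cdot\vec\xi\,\rangle_\mu\,,\qquad
\vec j=\big\langle\Omega_{v'}\vec\xi-i\vec v\,'(\vec k\cdot\vec\xi\,)\big\rangle_\mu\,,\qquad
\vec\xi\equiv\frac{L_{v'}\Phi}{\Omega_{v'}^2}\,,
\ee
with the average taken over $\vec v\,'$. They generate a field which vanishes at $t=0$ and equals
\be
\label{G-def}
\cG\Phi\equiv\frac{1}{K^2}\big(-s\vec j-i\vec k\rho\,,\ i\vec k\times\vec j\,\big).
\ee
This defines a $6\times6$ matrix $\cG(s,\vec k)$, analytic for $\re s>0$. The total field obeys $\Phi=\Phi_0/\Omega_v+\cG\Phi$, so that
\be
\label{solution}
\Phi(s)=\cR\,\frac{\Phi_0}{\Omega_v}\,,\qquad\cR\equiv(1-\cG)^{-1}.
\ee
In Appendix~\ref{app-bound} we prove that, for any distribution and any $\vec k$,
\be
\label{G-bound}
\|\cG\|\le\frac{C}{\re s}\Big\langle\frac{1}{|\Omega_{v'}|}\Big\rangle_\mu\le\frac{C}{(\re s)^2}\,.
\ee
By Cramer's rule, $\cR$ is therefore bounded wherever $\re s$ and the modulus of $W\equiv\det(1-\cG)$ are bounded from below.

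The range of $\cG$ lies in the three-dimensional space
\be
V_s=\{(\vec E,\vec B):\ s\vec B=-i\vec k\times\vec E\}\,.
\ee
Its elements have the form $(-s\vec a,\,i\vec k\times\vec a)$. For such a field Eq.~(\ref{current}) gives $\vec j=-\Pi\vec a$, where $\Pi$ is the hard loop polarization tensor. The potential $\vec a$ of the induced field thus satisfies
\be
\label{Da}
D\vec a=\frac{\vec J}{\Omega_v}\,,\qquad
D^{ij}=K^2\delta^{ij}-k^ik^j+\Big\langle\delta^{ij}-i\,\frac{k^iv'^j+v'^ik^j}{\Omega_{v'}}-K^2\,\frac{v'^iv'^j}{\Omega_{v'}^2}\Big\rangle_\mu .
\ee
Here $\vec J$ is the current (\ref{current}) evaluated for $\Phi=\Phi_0$. Computing the determinant on $V_s$, we find $W=\det D/(s^2K^4)$. The zeros of $W$ with $\re s>0$ are the unstable modes.

Equation (\ref{solution}) differs from the solution in Sec.~III of Ref.~\cite{CMS} by one term. That term is proportional to $(\vec v\times\vec B_0)\cdot\nabla_pn_a$, and it is dropped there as being of higher order in the coupling. However, by Eq.~(\ref{scales}) its size is $m^2B_0/\omega$. For $\omega\sim k\sim m$ this is the same as the size of the retained term $\vec k\times\vec B_0$.

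The omission matters most for the fastest modes. Without the term, the source of the electric field of one particle is
\be
\label{their-source}
\omega\vec E_0-\vec k\times\vec B_0-\frac{i\omega\,\vec v}{\omega-\vec k\cdot\vec v}\,.
\ee
If $\vec k\cdot\vec v=0$, Eq.~(\ref{Phi0}) gives $\vec E_0\parallel\vec k$ and $\vec k\times\vec B_0=-i\vec v$, so the transverse part of (\ref{their-source}) is zero. In both the extremely oblate and the extremely prolate plasma, the fastest modes are transverse and have $\vec k$ perpendicular to all particle velocities. These modes are therefore seeded by the omitted term alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the integrand}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The momentum transferred by one Fourier mode of one particle's field is, for unit charges,
\be
\label{kick}
\vec P(t)=\int_0^tdt'\,e^{i\vec k\cdot\vec ut'}L_u\Phi(t')
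=\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{ds}{2\pi i}\,\frac{e^{\Omega_ut}}{\Omega_u\Omega_v}\,L_u\cR\,\Phi_0\,,
\ee
where the line $\re s=\sigma>0$ lies to the right of all zeros of $W$. The initial particles are uncorrelated, so their contributions to the variance add. This is Rostoker's superposition principle \cite{Rostoker}, applied to an initial value problem. Integrating over the initial positions with Parseval's theorem, we obtain
\be
\label{squares}
\big\langle(\vec e_i\cdot\Delta\vec p)^2\big\rangle=e^2d\int_{k<\Lambda}\frac{d^3k}{(2\pi)^3}\,\big\langle w\,|\vec e_i\cdot\vec P(t)|^2\big\rangle_\nu\,,
\qquad w\equiv\min\Big(1,\frac{|\vec k\times\vec v|^2}{\eta^2k^2}\Big).
\ee

We have introduced two regulators. The cutoff $\Lambda$ is the $k_{\rm max}$ of Ref.~\cite{CMS}. The weight $w$, with $0<\eta\le1/2$, removes the logarithmic divergence at $\vec k\parallel\vec v$ which is present in the free field of a massless particle. It plays the role of their $m_{\rm min}$, and it keeps the integrand non-negative. Note that $w|\Phi_0|^2\le2/(\eta k)^2$.

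%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Plasma of finite anisotropy}
\label{sec-general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By finite anisotropy we mean that the $n_a$ are ordinary integrable functions, so that the averages $\mu$ and $\nu$ have densities on the unit sphere. No axial symmetry is assumed. We fix $\Lambda$ and $\eta$, and let $\Gamma$ be the supremum of $\re s$ over the zeros of $W$ with $k\le\Lambda$. We assume that the plasma is unstable, $\Gamma>0$. According to Ref.~\cite{ALM} this is so whenever the density of $\mu$ is anisotropic. The value of $\Gamma$ is independent of $\Lambda$ once $\Lambda$ is large enough, see Appendix~\ref{app-bound}.

An upper bound is immediate. Take $\sigma>\Gamma$ in Eq.~(\ref{kick}). On this line $W$ is continuous and nonzero, and by (\ref{G-bound}) it tends to one as $|s|\to\infty$, uniformly for $k\le\Lambda$. Hence $\cR$ is bounded, $|\vec P|\le C|\Phi_0|e^{\sigma t}$, and
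\be
\label{upper}
\langle p_T^2\rangle\le Ce^{2\sigma t}\qquad\text{for every }\sigma>\Gamma .
\ee
This bound holds for any distribution, with or without a density.

For the lower bound take $0<\sigma<\Gamma$. Let $U$ be the set of wave vectors with $k<\Lambda$, not parallel to $\vec u$, for which $W$ has a zero $s_0$ with $\re s_0>\sigma$. By Rouch\'e's theorem $U$ is open and not empty. We fix $\vec k\in U$ and proceed in three steps.

{\it The mode deflects a parton moving along $\vec u$ or $-\vec u$.} The matrix $\cR$ has a pole at $s_0$. The range of its leading Laurent coefficient consists of solutions of $\Phi=\cG(s_0)\Phi$, and so lies in $V_{s_0}$. If $L_u\cR$ and $L_{-u}\cR$ were both regular at $s_0$, some nonzero field in $V_{s_0}$ would satisfy $T_u\vec E\pm\vec u\times\vec B=0$ for both signs. Then $\vec E$ and $\vec B$ would both be parallel to $\vec u$. The relation $s_0\vec B=-i\vec k\times\vec E$ would give first $\vec B=0$ and then $\vec E=0$, a contradiction. Suppose, for definiteness, that $L_u\cR$ has a pole at $s_0$. We call its order $n$ and its leading coefficient $Y$.

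{\it The mode is seeded.} Since $L_u\cR(1-\cG)=L_u$ is regular, $Y=Y\cG(s_0)$. Therefore $Y$ does not vanish on $V_{s_0}$. We continue the rational function $\Phi_0(\vec v)$ to the complex sphere $\vec v\cdot\vec v=1$, and consider the circle $\vec k\cdot\vec v=is_0$ on it. There $\vec v=is_0\vec k/k^2+\vec v_T$, with $\vec v_T\perp\vec k$ and $\vec v_T\cdot\vec v_T=K^2/k^2\neq0$. Equation (\ref{Phi0}) shows that $\Phi_0\in V_{s_0}$ on this circle, and that its electric part is
\be
-i\vec k/k^2-s_0\vec v_T/K^2 .
\ee
These vectors span $\mathbb C^3$, so the fields $\Phi_0$ span $V_{s_0}$. Hence $Y\Phi_0(\vec v_0)\neq0$ at some point $\vec v_0$ of the circle.

{\it No other term cancels it.} We move the contour in Eq.~(\ref{kick}) to a line $\re s=\sigma'\in(0,\sigma]$ which is free of zeros. In the norm $\|\vec P\|^2\equiv\langle w|\vec P|^2\rangle_\nu$ the new line integral is $O(e^{\sigma't})$. The finitely many zeros $s_j$ that are crossed contribute $\vec P_{\rm pole}(t,\vec v)$. Its components are linear combinations of the components of $\Phi_0(\vec v)/(s_j+i\vec k\cdot\vec v)^l$. As $t$ varies, $\vec P_{\rm pole}$ therefore stays in a finite-dimensional space of rational functions of $\vec v$. Its most singular part at $\vec v_0$ is
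\be
\label{functional}
\lim_{\vec v\to\vec v_0}(s_0+i\vec k\cdot\vec v)^n\,\vec P_{\rm pole}(t,\vec v)
=(-1)^{n-1}\,\frac{e^{(s_0+i\vec k\cdot\vec u)t}}{s_0+i\vec k\cdot\vec u}\;Y\Phi_0(\vec v_0)\,.
\ee
A rational function which vanishes on a set of positive solid angle vanishes on the whole complex sphere. Since $\nu$ has a density, $\|\cdot\|$ is a true norm on the span of the functions $\vec P_{\rm pole}(t,\cdot)$. The left side of (\ref{functional}) is a linear map on this finite-dimensional space, so it is bounded by $C\|\vec P_{\rm pole}\|$. Consequently $\|\vec P\|\ge c\,e^{t\,\re s_0}$ at large $t$.

We have shown that $e^{-2\sigma t}\big(\|\vec P\|^2_{u}+\|\vec P\|^2_{-u}\big)\to\infty$ for each $\vec k\in U$. By Fatou's lemma the integral over $\vec k$ also tends to infinity. Parity makes $\langle p_T^2\rangle$ the same for $\vec u$ and $-\vec u$. Therefore
\be
\label{lower}
e^{-2\sigma t}\langle p_T^2\rangle\to\infty\qquad\text{for every }0<\sigma<\Gamma .
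\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremely oblate plasma}
\label{sec-oblate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take $n_a=\delta(p_z)h_a(p_T)$, so that both averages are uniform on the circle $v_z=0$. For each wave vector we choose axes in which $\vec k=(\kappa,0,k_z)$, and define
\be
R\equiv\sqrt{s^2+\kappa^2}\quad(\re R>0)\,,\qquad Z\equiv R(R+s)\,.
\ee
These obey $\kappa^2/Z=1-s/R$. The elementary integral $\langle1/\Omega_v\rangle=1/R$ and its derivative with respect to $s$ give
\be
\Big\langle\frac{v_x}{\Omega_v}\Big\rangle=-\frac{i\kappa}{Z}\,,\qquad
\Big\langle\frac{v_y^2}{\Omega_v^2}\Big\rangle=\frac1Z\,,\qquad
\Big\langle\frac{v_x^2}{\Omega_v^2}\Big\rangle=\frac{s}{R^3}-\frac1Z\,.
\ee
The nonzero entries of the symmetric matrix $D$ are then
\begin{align}
D^{yy}&=K^2+1-K^2/Z\,, & D^{xx}&=s^2(1+1/Z)+k_z^2\,(1+1/Z-s/R^3)\,,\nonumber\\
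D^{zz}&=R^2+1\,, & D^{xz}&=-\kappa k_z(1+1/Z)\,.
\label{D-oblate}
\end{align}
Using $\kappa^2(1+1/Z)=R^2-s^2+1-s/R$ in the determinant of the $xz$ block, we find $W=W_AW_G$ with
\be
\label{WAG}
W_A=1+\frac1{K^2}-\frac1Z\,,\qquad
W_G=\Big(1+\frac1{K^2}\Big)\Big(1+\frac1Z\Big)-\frac{k_z^2}{K^2R^2Z}\,.
\ee
These describe the known $A$- and $G$-modes \cite{ALM,CDM}. At $s=0$ they reproduce the thresholds $k_A$ and $k_G$ quoted in Ref.~\cite{CMS}. On the axis the growth rate tends to $\gamma_0\equiv1/\sqrt2$, that is $m/2$, as $|k_z|\to\infty$ \cite{ALM}.

To remove the cutoff we need estimates which are uniform in $\vec k$. We introduce the tube
\be
\cT=\{\kappa\le\delta\,,\ |\epsilon|\le\delta\}\,,\qquad\epsilon\equiv1/k_z\,,
\ee
with a small fixed $\delta$. In Appendix~\ref{app-zeros} we prove that there is a $\sigma_1\in(\gamma_0/2,\gamma_0)$ such that
\be
\label{gap}
|W|\ge c\qquad\text{for all }\vec k\notin\cT\text{ and }\re s\ge\sigma_1 .
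\ee

Inside the tube, for $\re s\ge\gamma_0/2$, we have $|1/K^2|\le C\delta$ and $|R-s|\le C\delta^2$. Also $k_z^2/(K^2R^2)=1/R^2-1/K^2$. As $\delta\to0$ it follows that
\be
W_A\to1-\frac1{2s^2}\,,\qquad W_G\to\Big(1-\frac1{2s^2}\Big)\Big(1+\frac1{s^2}\Big)\,,
\ee
uniformly in this half-plane. For small $\delta$, therefore, $|W|\ge c$ on the line $\re s=\gamma_0/2$. By Rouch\'e's theorem each factor has exactly one zero to the right of the line. The two zeros $\gamma_A$ and $\gamma_G$ are simple and real, and they are analytic in $\kappa^2$ and $\epsilon^2$.

The zeros solve $Z=K^2/(K^2+1)$ and $R^2(Z+1)=k_z^2/(K^2+1)$, respectively. Inserting $Z=2s^2+\frac32\kappa^2+O(\kappa^4)$, we obtain
\be
\label{gammas}
\gamma_\lambda^2=\frac12-c_\lambda\kappa^2-\frac{\epsilon^2}{2}+O(r^4)\,,\qquad
c_A=\frac34\,,\qquad c_G=\frac{11}{12}\,,
\ee
where $r^2\equiv\kappa^2+\epsilon^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
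\section{Calculation of the momentum broadening integral}
\label{sec-integral}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We move the contour in Eq.~(\ref{kick}) to $\re s=\sigma_1$ outside the tube and to $\re s=\gamma_0/2$ inside it. This splits $\vec P$ into a line integral and, inside the tube, two pole terms. Appendix~\ref{app-rest} shows that all terms of $\hat q_i$ which involve the line integral add up to at most
\be
\label{rest}
C\,e^2d\;e^{(\gamma_0+\sigma_1)t}\,\ln^3\!\Lambda\;\ln(1/\eta)\qquad(\Lambda\ge2)\,.
\ee
In this section the constants do not depend on $t$, $\vec k$, $\vec u$, $\Lambda$ or $\eta$. It remains to evaluate the pole terms. Inside the tube $w=1$.

We begin with the source in Eq.~(\ref{Da}). On the axis, $\kappa=0$, we have $L_{v'}\Phi_0=-i\epsilon\,(1-\vec v\cdot\vec v\,')\,\hat z$. Hence $\vec J=\vec v/(2s^2)-i\epsilon\hat z/s$, and the transverse potential is
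\be
\label{axis}
\vec a_\perp(s)=\frac{\vec v}{s\,\big[2s^4+(2k_z^2+1)s^2-k_z^2\big]}\,.
\ee

Off the axis we write $\vec a=(\epsilon^2\alpha_x,\epsilon^2\alpha_y,\epsilon\alpha_z)$ and divide the $z$ component of Eq.~(\ref{Da}) by $\epsilon$. By Eqs.~(\ref{Phi0}) and (\ref{D-oblate}), the matrix and the source of the resulting equation for $\vec\alpha$ are analytic near $(s,\kappa,\epsilon)=(\gamma_0,0,0)$. At $\kappa=\epsilon=0$ the matrix is diagonal, with entries $1-1/(2s^2)$, $1-1/(2s^2)$ and $s^2+1$. There $\alpha_{x,y}=v_{x,y}/[s(2s^2-1)]$ has the residue $v_{x,y}/2$, and $\alpha_z$ is regular. The $y$ equation and the $xz$ block each have a simple zero, so their residues are analytic in $\kappa$ and $\epsilon$.

We split each residue of $\vec a$ as $\vec b_\lambda+i\vec k\chi_\lambda$, with $\vec b_\lambda\perp\hat z$. Then
\be
\label{residues}
\vec b_A=\frac{\epsilon^2}{2}\big[v_y\hat y+O(r)\big]\,,\qquad
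\vec b_G=\frac{\epsilon^2}{2}\big[v_x\hat x+O(r)\big]\,,\qquad
\chi_\lambda=O(r\epsilon^2)\,.
\ee
A potential $\vec a$ exerts the transverse force $T_u[-\Omega_u\vec a+i\vec k(\vec u\cdot\vec a)]$. The pole terms are therefore
\be
\label{pole-kick}
\vec P_\lambda=e^{\Omega_ut}\;T_u\Big[-\vec b_\lambda+i\vec k\,\frac{\vec u\cdot\vec b_\lambda-s\chi_\lambda}{\Omega_u}\Big]_{s=\gamma_\lambda}.
\ee

Let $\vec e_1$ and $\vec e_2$ be fixed orthonormal vectors in the plane $z=0$. We write
\be
\label{frame}
\vec u=\sin\Theta\,\vec e_1+\cos\Theta\,\hat z\,,\qquad
\vec e_\Theta=\cos\Theta\,\vec e_1-\sin\Theta\,\hat z\,,\qquad
\vec e_\phi=\vec e_2\,.
\ee
In the $\Theta$ component of (\ref{pole-kick}), the terms containing $\vec b_\lambda$ combine exactly into $-(\vec e_1\cdot\vec b_\lambda)(s\cos\Theta+ik_z)/\Omega_u$. Moreover $\Omega_u=(\gamma_0+ik_z\cos\Theta)(1+O(r))$ and $\vec e_\phi\cdot\vec k=O(r)$. Uniformly in $\Theta$ we thus have
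\begin{align}
\vec e_\Theta\cdot\vec P_\lambda&=-\frac{ik_z\,e^{\Omega_ut}}{\gamma_0+ik_z\cos\Theta}\,\big[\vec e_1\cdot\vec b_\lambda+O(r\epsilon^2)\big]\,,\\
\vec e_\phi\cdot\vec P_\lambda&=-e^{\Omega_ut}\,\big[\vec e_2\cdot\vec b_\lambda+O(r\epsilon^2)\big]\,.
\end{align}

The $A$-term is odd in $v_y$ and the $G$-term is even, so they do not interfere. Averaging over $\vec v$ and over the azimuth of $\vec k$ turns $|\vec e_{1,2}\cdot\vec b_\lambda|^2$ into $\epsilon^4(1+O(r))/16$. The time derivative supplies the factor $2\gamma_\lambda=\sqrt2\,(1+O(r^2))$. With $\tau\equiv mt=\sqrt2\,t$, the pole contributions are
\be
\label{pole-integral}
\begin{pmatrix}\hat q_\Theta\\ \hat q_\phi\end{pmatrix}_{\!\rm pole}
=\frac{\sqrt2\,e^2d}{16}\sum_{\lambda=A,G}\int_{\cT,\,k<\Lambda}\frac{d^3k}{(2\pi)^3}\;
e^{\tau[1-c_\lambda\kappa^2-\epsilon^2/2+O(r^4)]}\,\big(1+O(r)\big)
\begin{pmatrix}\dfrac{\epsilon^4}{\epsilon^2/2+\cos^2\Theta}\\[3mm] \epsilon^4\end{pmatrix}.
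\ee

At leading order we drop the error terms and extend the integral to all $\kappa$ and $\epsilon$. The transverse integral gives
\be
\label{kappa-int}
\sum_\lambda\int\frac{d^2\kappa}{(2\pi)^2}\,e^{-\tau c_\lambda\kappa^2}=\frac{1}{4\pi\tau}\Big(\frac43+\frac{12}{11}\Big)=\frac{20}{33\pi\tau}\,.
\ee
The two signs of $k_z$ give $\int dk_z/(2\pi)=\pi^{-1}\int_0^\infty d\epsilon/\epsilon^2$. With $y=\epsilon\sqrt{\tau/2}$ and $a=\sqrt\tau\,|\cos\Theta|$, the remaining integrals are
\be
\label{eps-int}
\int_0^\infty d\epsilon\,\frac{\epsilon^2\,e^{-\tau\epsilon^2/2}}{\epsilon^2/2+\cos^2\Theta}=\sqrt{\frac{2\pi}{\tau}}\;S(a)\,,\qquad
\int_0^\infty d\epsilon\,\epsilon^2e^{-\tau\epsilon^2/2}=\sqrt{\frac{2\pi}{\tau}}\;\frac1{2\tau}\,,
\ee
where
\be
\label{S-def}
S(a)\equiv\frac{2}{\sqrt\pi}\int_0^\infty dy\,\frac{y^2e^{-y^2}}{y^2+a^2}=1-\sqrt\pi\,a\,e^{a^2}{\rm erfc}(a)\,.
\ee

We now bound what was dropped. For small $\delta$ the term $O(r^4)$ in the exponent is at most half of the quadratic one. After $\kappa$ and $\epsilon$ are rescaled by $\tau^{-1/2}$, the terms $O(r)$ and $\tau O(r^4)$ become $\tau^{-1/2}$ times polynomials under a Gaussian. They give a relative error $O(\tau^{-1/2})$. This error is uniform in $\Theta$, because
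\be
\frac{y^2}{y^2+a^2}\le\frac{1+y^2}{1+a^2}\,,\qquad S(a)\ge\frac{c}{1+a^2}\,.
\ee
The extension beyond the tube is exponentially small. The cutoff removes only the range $y<C\sqrt\tau/\Lambda$, which by the same inequalities gives a relative error $O(\sqrt\tau/\Lambda)$. Finally, since $\sigma_1<\gamma_0$, the term (\ref{rest}) gives a relative error $O(e^{-c\tau}\ln^3\!\Lambda\,\ln(1/\eta))$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quark-gluon plasma}
\label{sec-qgp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When linearized around a color neutral state, the Yang-Mills and Vlasov equations are $N_c^2-1$ independent copies of the equations above. The average over the color of the test parton is carried out in Refs.~\cite{MMM,CMS}. It replaces $e^2$ by $g^2C_R$, where $C_R=(N_c^2-1)/(2N_c)$ for a quark and $C_R=N_c$ for a gluon. In Eq.~(\ref{scales}) the charges $q_a^2$ are replaced by $g^2$ times the color and spin weights of the constituents. The gauge independence of the result in this approximation is shown in Sec.~VIII of Ref.~\cite{CMS}. Bose or Fermi factors in the initial correlator change only $d$ and the average $\nu$.

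%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our first result follows from Eqs.~(\ref{upper}) and (\ref{lower}). For any unstable parity symmetric plasma of finite anisotropy, any fixed $\Lambda$ and $\eta$, and any direction of the parton,
\be
\label{result1}
\lim_{t\to\infty}\frac1t\ln\langle p_T^2(t)\rangle=2\Gamma .
\ee
The fastest modes may be degenerate or oscillating, and they may lie anywhere in wave vector space.

The two extreme distributions have no density on the sphere, and at fixed cutoff they are treated in Appendix~\ref{app-extreme}. For the extremely prolate plasma Eq.~(\ref{result1}) again holds for every direction, with
\be
\label{Gamma-prolate}
\Gamma^2=\frac\Lambda2\Big(\sqrt{\Lambda^2+2m^2}-\Lambda\Big).
\ee
At the value $\Lambda=2m$ used in Ref.~\cite{CMS} the exponent is $1.34\,m$. For the extremely oblate plasma at the same cutoff the exponent is at least $0.94\,m$. Thus neither the absence of growth in prolate plasma nor the exponent $0.44\,m$ describes the late-time solution of the full linearized equations. The exact cancellation in (\ref{their-source}) is between the particle term and the initial field term. This agrees with the pattern of cancellations reported in Ref.~\cite{CMS}, although we have not repeated that numerical calculation.

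Our main result follows from Eqs.~(\ref{rest}) and (\ref{pole-integral})--(\ref{S-def}). In the extremely oblate plasma, for a parton at the angle $\Theta$ to the beam,
\begin{align}
\hat q_\Theta(t)&=Q(t)\;S\big(\sqrt{mt}\,|\cos\Theta|\big)\,(1+{\cal E}_\Theta)\,,\nonumber\\
\hat q_\phi(t)&=\frac{Q(t)}{2mt}\,(1+{\cal E}_\phi)\,,\label{result2}\\
Q(t)&\equiv\frac{5}{66\,\pi^{3/2}}\;g^2C_R\,d\;\frac{e^{mt}}{(mt)^{3/2}}\,,\nonumber
\end{align}
with $S$ given by Eq.~(\ref{S-def}). There are numerical constants $C$ and $c$ such that
\be
\label{error}
|{\cal E}_{\Theta,\phi}|\le C\Big[\frac{1}{\sqrt{mt}}+\frac{m\sqrt{mt}}{\Lambda}+e^{-c\,mt}\ln^3\!\frac\Lambda m\,\ln\frac1\eta\Big]
\ee
for all $\Theta$, $mt\ge1$, $\Lambda\ge2m\sqrt{mt}$ and $0<\eta\le1/2$. All poles and branch cuts are accounted for in this estimate.

The leading term contains neither regulator. The logarithms of $\Lambda$ and $\eta$ enter only in terms which grow at a strictly smaller rate. The cutoff must, however, lie above the dominant wave numbers, $k_z\sim m\sqrt{mt}$. These increase with time, so a fixed cutoff such as $2m$ eventually excludes the modes that matter.

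Since $S(0)=1$ and $S(a)\simeq1/(2a^2)$ for large $a$, the total $\hat q=\hat q_\Theta+\hat q_\phi$ behaves as
\be
\hat q\simeq Q\quad(\Theta=\pi/2)\,,\qquad
\hat q\simeq\frac{Q}{2mt}\,\frac{1+\cos^2\Theta}{\cos^2\Theta}\quad(\text{fixed }\Theta\neq\pi/2)\,.
\ee
The exponent is the same in all directions, but the power of time is not. The broadening at mid-rapidity exceeds that of a parton moving along the beam by the factor $mt$. The crossover takes place at $|\cos\Theta|\sim(mt)^{-1/2}$. At that angle the parton crosses one current filament per growth time.

At mid-rapidity $\vec e_\Theta$ lies along the beam, and
\be
\label{ratio}
\hat q_\Theta/\hat q_\phi\simeq2mt\,.
\ee
This quantifies, for the linear stage, an asymmetry of the kind seen in Ref.~\cite{Dumitru}. Finally, Eq.~(\ref{kappa-int}) shows that the $G$-modes contribute $9/11$ as much as the $A$-modes. They cannot be neglected at late times, because the two branches coincide on the axis.

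%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first discuss the range of validity. Equations (\ref{result1}) and (\ref{result2}) are statements about the linearized collisionless theory of a plasma which does not expand. The remarks in the next paragraph are parametric estimates and are not part of the derivation.

Non-Abelian interactions become important when $gA\sim m$. For hard momenta $p$ and occupation numbers of order one, $m\sim gp$ and $d\sim m^2p$. The momentum $\Delta p_\phi$ is of order $gA$, so Eq.~(\ref{result2}) gives $g^2A^2/m^2\sim g\,e^{mt}(mt)^{-5/2}$. The linear stage therefore lasts until $mt\sim\ln(1/g)$. At weak coupling this leaves a window with $mt\gg1$. Near its end all three terms in (\ref{error}) are small for the natural choices $\Lambda\sim p$ and $\eta\sim g$.

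At realistic couplings the window is short. We have not evaluated the constants in (\ref{error}), so we make no claim about the accuracy of Eq.~(\ref{result2}) at moderate times. There one can evaluate Eqs.~(\ref{kick}) and (\ref{squares}), which hold for all $t$. For finite anisotropy we have determined the exponent but not the prefactor.

In summary, we have written the momentum broadening as a sum of squares and restored the term which seeds the fastest modes. The broadening then grows at twice the largest growth rate in every unstable parity symmetric plasma of finite anisotropy. In the extremely oblate plasma it obeys the closed law (\ref{result2}), which depends on the medium only through $m$ and $d$. The narrowing in rapidity and the ratio (\ref{ratio}) do not depend on $d$ or on the color factor. They can be tested directly in hard loop simulations.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
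\section{Bound on the response matrix}
\label{app-bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\sigma=\re s$, $\Omega=\Omega_{v'}$ and $\vec k_\perp=T_{v'}\vec k$. Since $\vec\xi\perp\vec v\,'$, Eqs.~(\ref{current}) and (\ref{G-def}) give
\be
\label{G-explicit}
\cG\Phi=\frac1{K^2}\Big\langle\Big(-s\Omega\,\vec\xi-(\vec k_\perp-i\Omega\vec v\,')(\vec k_\perp\cdot\vec\xi\,)\,,\ \
i\Omega\,\vec k\times\vec\xi+(\vec k_\perp\times\vec v\,')(\vec k_\perp\cdot\vec\xi\,)\Big)\Big\rangle_\mu .
\ee
Put $H^2=|s|^2+k^2$. Both factors of $K^2=(s+ik)(s-ik)$ have modulus at least $\sigma$, and their squared moduli add up to $2H^2$. Thus $|K^2|\ge\sigma H$. The terms of (\ref{G-explicit}) which contain $\Omega$ are then at most $|\Omega||\vec\xi|/\sigma$ each.

For the other two terms we use the identity $k_\perp^2=K^2-\Omega\,(s-i\vec k\cdot\vec v\,')$. It gives
\be
\frac{k_\perp^2}{|K^2|}\le1+\frac{\sqrt2\,|\Omega|}{\sigma}\le\frac{(1+\sqrt2)\,|\Omega|}{\sigma}\,.
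\ee
Since $|\vec\xi|\le\sqrt2\,|\Phi|/|\Omega|^2$, Eq.~(\ref{G-bound}) follows.

For any $b>0$, the velocities with $|{\rm Im}\,s+\vec k\cdot\vec v\,'|<b$ occupy at most the fraction $b/k$ of the sphere. If $\mu$ has a density, their weight tends to zero as $k\to\infty$, uniformly in ${\rm Im}\,s$ and in the direction of $\vec k$. Hence $\|\cG\|\to0$ uniformly for $\re s\ge\sigma>0$. Modes with large $k$ therefore do not affect $\Gamma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modes outside the tube}
\label{app-zeros}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\re s\ge\sigma>0$ and $\zeta=R+s$. Then $\re\zeta>0$, and
\be
s=\tfrac12\big(\zeta-\kappa^2/\zeta\big)\,,\qquad R=\tfrac12\big(\zeta+\kappa^2/\zeta\big)\,,\qquad Z=\tfrac12\big(\zeta^2+\kappa^2\big)\,.
\ee
The real parts of the first two relations give $\re R\ge\sigma$ and $|\zeta|\ge\sigma+\sqrt{\sigma^2+\kappa^2}$. For real $b$ we have $|\zeta^2+b^2|^2=(|\zeta|^2-b^2)^2+4b^2(\re\zeta)^2$. Taking $b^2=\kappa^2+2$, we get $|Z+1|\ge2\sigma\sqrt{\kappa^2+2}$.

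We factor the functions (\ref{WAG}) as
\be
W_A=\Big(1+\frac1{K^2}\Big)(1-g_A)\,,\qquad W_G=\Big(1+\frac1{K^2}\Big)\Big(1+\frac1Z\Big)(1-g_G)\,.
\ee
The inverses of the prefactors are $1-1/(K^2+1)$ and $1-1/(Z+1)$. They are bounded, since $|K^2+1|\ge\sigma^2$. With $N^2\equiv1+k_z^2$, partial fractions give
\begin{align}
g_A&=\frac{K^2}{Z(K^2+1)}=\frac1\zeta\int_0^\infty dx\,e^{-Rx}\;\frac{k_z^2+\cos Nx}{N^2}\,,\\
g_G&=\frac{k_z^2}{R^2(Z+1)(K^2+1)}=\frac{k_z^2}{N^2(Z+1)}\int_0^\infty dx\,e^{-Rx}\Big(x-\frac{\sin Nx}{N}\Big).
\end{align}
The bracket in the last integral is non-negative. Therefore
\be
\label{gains}
|g_A|\le\frac{\beta(\sigma,k_z)}{\sigma\big(\sigma+\sqrt{\sigma^2+\kappa^2}\big)}\,,\qquad
|g_G|\le\frac{k_z^2}{2\sigma^3(\sigma^2+1+k_z^2)\sqrt{\kappa^2+2}}\,,
\ee
where $\beta\equiv\sigma N^{-2}\int_0^\infty dx\,e^{-\sigma x}\,|k_z^2+\cos Nx|$ is continuous and strictly less than one.

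At $\sigma=\gamma_0$ the two bounds are
\be
\frac{2\beta}{1+\sqrt{1+2\kappa^2}}\,,\qquad\frac{k_z^2}{(k_z^2+3/2)\sqrt{1+\kappa^2/2}}\,.
\ee
Outside the tube either $\kappa>\delta$ or $|k_z|<1/\delta$. In the first case we replace $\kappa$ by $\delta$ and the factors depending on $k_z$ by one. In the second we replace $\kappa$ by zero and maximize over the compact range of $k_z$. In both cases the bounds (\ref{gains}) are majorized by continuous functions of $\sigma$ which are less than one at $\gamma_0$. They remain less than one at some $\sigma_1<\gamma_0$, which proves Eq.~(\ref{gap}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contribution of the line integral}
\label{app-rest}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\vec P_{\rm line}$ be the integral (\ref{kick}) along the shifted line. On that line $\|\cR\|\le C$ for all $\vec k$. We write $\cR=1+\cG\cR$ and introduce
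\be
X\equiv\vec k\cdot(\vec u-\vec v)\,,\qquad\ell\equiv|\vec u-\vec v|\,,\qquad h(X)\equiv\frac{\ln(2+|X|)}{1+|X|}\,.
\ee
Along the line, $\int|ds|/|\Omega_u\Omega_v|\le Ch(X)$.

The term $1$ contributes $L_u\Phi_0\,(e^{iXt}-1)/(iX)$. Since $\vec B_0=\vec v\times\vec E_0$ and $\vec v\cdot\vec E_0=0$,
\be
L_u\Phi_0=T_u\Big[\tfrac12\ell^2\,\vec E_0+(\vec v-\vec u)\,\big((\vec u-\vec v)\cdot\vec E_0\big)\Big]\,,
\ee
and so $|L_u\Phi_0|\le C\ell^2|\Phi_0|$.

For the term $\cG\cR$ we use Eq.~(\ref{G-bound}). On the circle, the probability that $v'_x$ lies in any interval of length $x$ is at most $C\sqrt x$. It follows that
\be
\big\langle(1+\kappa|v'_x-b|)^{-3/4}\big\rangle_\mu\le C(1+\kappa)^{-1/2}
\ee
for every real $b$. Both $\|\cG\|$ and $\int|ds|\,\|\cG\|/|\Omega_v|\le C\langle h(\vec k\cdot(\vec v-\vec v\,'))\rangle_\mu$ are therefore at most $C(1+\kappa)^{-1/2}$. Altogether,
\be
\label{line-bounds}
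\frac{|\vec P_{\rm line}|}{h(X)}+\Big|\frac{d\vec P_{\rm line}}{dt}\Big|\le C\,e^{\sigma_1t}\,|\Phi_0|\,\Big[\ell^2+(1+\kappa)^{-1/2}\Big]\,.
\ee

The integrand of $\hat q_i$ is $2w\,\re[(\vec e_i\cdot\vec P)^*\,\vec e_i\cdot d\vec P/dt]$. Inside the tube, the pole terms and their time derivatives are at most $Ce^{\gamma_0t}/|k_z|$, and $|\Phi_0|\le C/|k_z|$. The cross terms between the poles and the line thus integrate to at most $Ce^{(\gamma_0+\sigma_1)t}$.

By (\ref{line-bounds}), the terms quadratic in $\vec P_{\rm line}$ are at most $Ce^{2\sigma_1t}$ times the average over $\vec v$ of
\be
\label{I-def}
\int d^2\hat k\;\frac{w}{|\hat k\times\vec v|^2}\int_0^\Lambda dk\,\Big[\ell^4h(X)+\frac1{1+k\sin\theta}\Big]\,,
\ee
where $\hat k=\vec k/k$ and $\theta$ is its polar angle. The second term integrates over $k$ to at most $\ln(1+\Lambda)/\sin\theta$. The directions $\hat k=\pm\vec v$ lie on the equator, so this term gives at most $C\ln\Lambda\,\ln(1/\eta)$.

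For the first term put $x=|\hat k\cdot(\vec u-\vec v)|$. Then $\int_0^\Lambda dk\,h(X)\le C\min(\Lambda,\ln^2\!\Lambda/x)$. We split the sphere into two regions. Within the distance $\ell/4$ of $\pm\vec v$ we have $x\ge\ell^2/4$, because $\vec v\cdot(\vec u-\vec v)=-\ell^2/2$. This region gives at most $C\ell^2\ln^2\!\Lambda\,\ln(1/\eta)$. Elsewhere $|\hat k\times\vec v|\ge c\,\ell$. Over the whole sphere $x$ is uniformly distributed on $[0,\ell]$, so the second region gives at most $C\ell\ln^3\!\Lambda$. Since $\ell\le2$, Eq.~(\ref{rest}) follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extreme distributions at fixed cutoff}
\label{app-extreme}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A mode with real $s=\gamma>0$ and real unit polarization $\vec e\perp\vec k$ exerts a force proportional to $T_u[-\Omega_u\vec e+i\vec k(\vec u\cdot\vec e)]$. This vector never vanishes. Its real part is $-\gamma T_u\vec e$, and if $\vec e=\pm\vec u$ it equals $\pm i\vec k$. To obtain a lower bound on the exponent it is therefore enough to find such a mode with a nonzero residue.

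For the oblate plasma, Eq.~(\ref{axis}) has one pole with $\re s>0$. It lies at $2\gamma^4+(2k_z^2+1)\gamma^2=k_z^2$, and its residue is nonzero. The $A$-sector does not interfere with the $G$-sector, and its pole and residue are continuous near the axis. Fatou's lemma then gives
\be
\liminf_{t\to\infty}\,t^{-1}\ln\langle p_T^2\rangle\ge2\gamma|_{k_z=\Lambda}\,.
\ee
For $\Lambda=2m$ we have $\gamma^2=(\sqrt{353}-17)\,m^2/8$, so $2\gamma>0.94\,m$.

For the prolate plasma, $\vec v=\pm\hat z$. With $\tilde R^2\equiv s^2+k_z^2$, Eq.~(\ref{Da}) gives
\begin{align}
D^{yy}&=K^2+1\,, & D^{zz}&=s^2+\kappa^2\big[1-(s^2-k_z^2)/\tilde R^4\big]\,,\nonumber\\
D^{xx}&=\tilde R^2+1\,, & D^{xz}&=-\kappa k_z(1+1/\tilde R^2)\,.
\end{align}
The determinant of the $xz$ block is $s^2(\tilde R^2+1)(\tilde R^4+\kappa^2\tilde R^2-\kappa^2)/\tilde R^4$. The only possible zero of $W$ with $\re s>0$ is the known one \cite{ALM,CDM},
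\be
s^2=\frac\kappa2\Big(\sqrt{\kappa^2+4}-\kappa\Big)-k_z^2 .
\ee
It is largest at $k_z=0$ and $\kappa=\Lambda$, which gives Eq.~(\ref{Gamma-prolate}). At $k_z=0$ we find $J_z=v_z/s^2$, and
\be
a_z(s)=\frac{v_z}{s\,(s^4+\kappa^2s^2-\kappa^2)}\,.
\ee
The residue is nonzero, and by continuity it remains so for small $k_z$. Fatou's lemma and the bound (\ref{upper}) now give Eq.~(\ref{result1}).

\end{document}
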